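\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\gldim}{gl\,dim}
\DeclareMathOperator{\gkdim}{GK\,dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Nn}{\mathfrak{N}}
\newcommand{\Cc}{\mathfrak{C}(X,W)}
\newcommand{\g}{\mathfrak{g}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{theoremI}{Theorem I}
\newtheorem*{theoremII}{Theorem II}
\newtheorem*{theoremIII}{Theorem III}
\newtheorem*{theoremIV}{Theorem IV}
\theoremstyle{definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Atoms by elimination]{Atoms by elimination, Lyndon words and Artin-Schelter regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
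Let $A$ be a graded algebra of polynomial growth whose obstructions admit a $(d-1)$-chain and no $d$-chain. A theorem of Gateva-Ivanova, which rests on Anick's structure theorem for monomial algebras, says that $A$ has global dimension $d$, a Poincar\'e-Birkhoff-Witt basis on $d$ atoms, and at most $d(d-1)/2$ obstructions. We give a short proof which does not assume the structure theorem. Finite global dimension provides a generator that is not a left zero divisor, Lazard elimination removes it, and polynomial growth makes the process stop. One exact sequence then controls both the obstructions and the global dimension. We also deduce the results on algebras defined by Lyndon words, including the classification in dimensions $6$ and $7$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $K$ and an alphabet $X=\{x_1,\dots,x_n\}$ with $n\ge2$. We write $X^*$ for the monoid of words, $1$ for the empty word and $|w|$ for the length of $w$. A \emph{subword} always consists of consecutive letters. Highest monomials in $K\langle X\rangle$ are taken for the degree-lexicographic order with $x_1\succ\dots\succ x_n$.

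Consider $A=K\langle X\rangle/I$, where $I$ is generated by homogeneous elements of degree at least $2$. A word is \emph{normal} if it is not the highest monomial of an element of $I$. The normal words form a basis $\Nn$ of $A$, and subwords of normal words are normal. An \emph{obstruction} is a non-normal word whose proper subwords are all normal. The reduced Gr\"obner basis of $I$ has one element for each obstruction.

For Lyndon words we use the dictionary order $<$ with $x_1<\dots<x_n$, in which a proper prefix of a word precedes it. A nonempty word is a \emph{Lyndon word} if it precedes all its nonempty proper suffixes. A set of Lyndon words containing $X$ is \emph{connected} if its lengths form an interval of integers.

Following \cite{AS}, we call $A$ \emph{Artin-Schelter regular} if it has finite global dimension and polynomial growth, and $\operatorname{Ext}^*_A(K,A)$ is one-dimensional.

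\begin{hypothesis}\label{hyp}
$W$ is a set of words of length at least $2$, possibly infinite, none of which is a subword of another. The class $\Cc$ consists of the algebras $A$ as above with obstruction set $W$. It contains the monomial algebra $A_W=K\langle X\rangle/(W)$. Its members share the set $\Nn$, and $N$ denotes the set of Lyndon words in $\Nn$. When $W$ consists of Lyndon words, $(N,W)$ is called a \emph{Lyndon pair}.
\end{hypothesis}

Our main purpose is a simple proof of the following theorem of Gateva-Ivanova \cite[Theorem I]{GI}. Chains are recalled in Subsection \ref{sec:chains}.

\begin{theoremI}
Under Hypothesis \ref{hyp}, let $W$ admit a $(d-1)$-chain and no $d$-chain, and let $A\in\Cc$ have polynomial growth.
\begin{enumerate}
\item $\gldim A=d=\gkdim A$.
\item There is a set $M=\{a_1,\dots,a_d\}$ of normal words, the \emph{atoms}, which contains $X$ and satisfies:
\begin{enumerate}
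\item $\Nn=\{a_1^{k_1}\cdots a_d^{k_d}\mid k_i\ge0\}$;
\item $H_A(z)=\prod_{i=1}^d(1-z^{|a_i|})^{-1}$;
\item $W\subseteq\{a_ja_i\mid 1\le i<j\le d\}$.
\end{enumerate}
\item The reduced Gr\"obner basis of $I$ is finite, with $|W|\le d(d-1)/2$ elements.
\item These conditions are equivalent:
\begin{enumerate}
\item $|W|=d(d-1)/2$;
\item no atom has length $2$;
\item $M=X$, and $W=\{y_jy_i\mid i<j\}$ for some enumeration $y_1,\dots,y_n$ of $X$;
\item $\gldim A=n$;
\item $A$ is a PBW algebra, that is, the reduced Gr\"obner basis is quadratic;
\item $H_A(z)=(1-z)^{-n}$.
\end{enumerate}
\item When they hold, $A$ is Koszul.
\end{enumerate}
\end{theoremI}

The next two theorems of \cite{GI} follow with little further work.

\begin{theoremII}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item $W$ consists of Lyndon words if and only if $\Nn$ is the set of nonincreasing products of words of $N$.
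\item Let $(N,W)$ be a Lyndon pair and $A\in\Cc$. Then $A$ has polynomial growth of degree $d$ if and only if $N$ has $d$ elements $l_1>\dots>l_d$. In that case $\gldim A=d$,
\[
\Nn=\{l_1^{k_1}\cdots l_d^{k_d}\mid k_i\ge0\},\qquad H_A(z)=\prod_i(1-z^{|l_i|})^{-1},
\]
and the size $|W|$ of the reduced Gr\"obner basis lies between $d-1$ and $d(d-1)/2$.
\item For such a pair, $\Cc$ contains an Artin-Schelter regular algebra if $|W|=d(d-1)/2$, and also if $|W|=d-1$ and $N$ is connected.
\end{enumerate}
\end{theoremII}

For $X=\{x<y\}$, the \emph{mirror image} $w^\circ$ of a word $w$ is obtained by reversing it and exchanging $x$ with $y$. For $k\ge0$ put
\[
N_k=\{x<xy<\dots<xy^k<y\},\qquad
W_k=\{xy^jxy^{j+1}\mid 0\le j<k\}\cup\{xy^{k+1}\}.
\]

\begin{theoremIII}
Let $(N,W)$ be a Lyndon pair with $|N|=d<\infty$.
\begin{enumerate}
\item These conditions are equivalent:
\begin{enumerate}
\item $|W|=d-1$ and $N$ is connected;
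\item $n=2$, and $N$ is $N_{d-2}$ or $N_{d-2}^\circ$;
\item $n=2$, and $W$ is $W_{d-2}$ or $W_{d-2}^\circ$.
\end{enumerate}
When they hold, $\Cc$ contains the enveloping algebra of the standard filiform Lie algebra of dimension $d$, which is Artin-Schelter regular of global dimension $d$.
\item The conditions $|W|=d(d-1)/2$, $\;N=X$, and $W=\{x_ix_j\mid i<j\}$ are equivalent. When they hold, $\Cc$ contains all binomial skew polynomial rings on $X$ in the sense of \cite{GI96}.
\end{enumerate}
\end{theoremIII}

In \cite{GI} the mirror images are covered by the words ``up to isomorphism''. We list them because they define the opposite monomial algebras, which need not be isomorphic to the original ones. The rings in part (2) are known to be Artin-Schelter regular and to give solutions of the Yang-Baxter equation \cite{GIVB}. We neither use nor reprove this.

The proof of Theorem I in \cite{GI} takes part (1) from \cite{GI89}, part (2) from Anick's structure theorem \cite{Anick85}, and one implication of part (4) from a further theorem on quadratic algebras. Anick constructs the atoms by induction on length, together with a list of properties of an auxiliary relation on normal words. For Lyndon obstructions, Gateva-Ivanova and Fl{\o}ystad \cite{GIF} and Zhou and Lu \cite{ZL} avoid his theorem by a detailed analysis of chains. The recent sequel \cite{GIR} quotes these results and treats dimension $8$.

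Here the atoms appear one at a time, already in the right order, from two lemmas which involve no analysis of overlaps. Apart from general homological algebra, the only input for Theorem I is Anick's resolution, which exists for every $W$. We do use polynomial growth, as Theorem I allows; Anick assumes only that no two monomials generate a free subalgebra.

The tools are classical. The change of alphabet in Lemma \ref{lem:elim} is Lazard elimination \cite[Chapter 5]{Lo}, and its exact sequence imitates the Hochschild-Serre sequence for a Lie ideal of codimension one. The splitting of annihilators in Lemma \ref{lem:regular} is the usual device for monomial algebras, cf.\ \cite{GHZ}. The use of a longest chain to bound $\gldim A$ from below appears, for Lyndon obstructions, in \cite[Section 2]{ZL}. What seems to be new is that finite global dimension always permits an elimination, and survives it.

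Section \ref{sec:main} contains the whole proof of Theorem I. Sections \ref{sec:lyndon} and \ref{sec:extreme} prove Theorems II and III. The classification in dimensions $6$ and $7$ is stated and proved, as Theorem IV, in Section \ref{sec:class}.

\section{Algebras of polynomial growth and finite global dimension}\label{sec:main}

\subsection{Chains and Anick's resolution}\label{sec:chains}

The only $(-1)$-chain is $1$. The $0$-chains are the letters, each being its own \emph{tail}. For $p\ge1$, a \emph{$p$-chain with tail $t$} is a word $ct$, where $c$ is a $(p-1)$-chain with tail $s$, the word $t$ is normal, and $st$ is not normal although all its proper prefixes are. Thus the $1$-chains are the obstructions.

\begin{fact}[Anick \cite{Anick86}]\label{fact:anick}
For every $A\in\Cc$, the right $A$-module $K$ has a graded free resolution whose $p$-th term has the $(p-1)$-chains as a basis, graded by length. For $A=A_W$ the differential sends a chain $ct$ with tail $t$ to $c\otimes t$.
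\end{fact}

The algebra $A_W$ is graded by the monoid $X^*$, each normal word being its own degree. By Fact \ref{fact:anick}, the $X^*$-degrees occurring in $\Tor_p^{A_W}(K,K)$ are exactly the $(p-1)$-chains. We also use the standard formulas for a connected graded algebra:
\begin{equation}\label{eq:standard}
\begin{gathered}
\gldim A=\sup\{p\mid\Tor_p^A(K,K)\ne0\},\\
H_A(z)^{-1}=\sum_{p,q}(-1)^p\dim\Tor_p^A(K,K)_q\,z^q.
\end{gathered}
\end{equation}

\subsection{Eliminating one generator}

Let $Y$ be a set of nonempty normal words, possibly infinite, which freely generates a submonoid $Y^*$ of $X^*$. We treat $Y$ as an alphabet. Put $\Nn_Y=\Nn\cap Y^*$, and let $B_Y$ be the subalgebra of $A_W$ with basis $\Nn_Y$. Let $T_p(Y)\subseteq X^*$ be the set of degrees occurring in $\Tor_p^{B_Y}(K,K)$.

\begin{definition}
Such a set $Y$ is \emph{admissible} if the right $B_Y$-module $K$ has finite projective dimension.
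\end{definition}

\begin{lemma}\label{lem:regular}
A nonempty admissible set $Y$ contains a word $a$ with $a\Nn_Y\subseteq\Nn_Y$.
\end{lemma}

\begin{proof}
Write $B=B_Y$. A right ideal spanned by words is a direct sum $\bigoplus vB$, where $v$ runs over those of its words which have no proper $Y$-prefix in the ideal. In particular the augmentation ideal is $B_+=\bigoplus_{y\in Y}yB$, so each $yB$ has finite projective dimension.

Choose $u\in\Nn_Y\setminus\{1\}$ with $\pd uB$ least. The right annihilator of $u$ is spanned by nonempty words, so there is an exact sequence
\[
0\longrightarrow\bigoplus vB\longrightarrow B\longrightarrow uB\longrightarrow0
\]
with every $v\ne1$. If $\pd uB>0$, then the kernel is nonzero and $\pd vB<\pd uB$, against the choice of $u$. So the sequence splits. The kernel is then generated by an idempotent of $B_+$, and hence is zero. Thus $u\Nn_Y\subseteq\Nn_Y$. Since subwords of normal words are normal, the last $Y$-letter $a$ of $u$ has the same property.
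\end{proof}

\begin{lemma}\label{lem:elim}
With $Y$ and $a$ as in Lemma \ref{lem:regular}, put
\[
Y'=\{ya^k\mid y\in Y\setminus\{a\},\ k\ge0\}\cap\Nn .
\]
\begin{enumerate}
\item The map $(k,v)\mapsto a^kv$ is a bijection $\mathbb Z_{\ge0}\times\Nn_{Y'}\to\Nn_Y$.
\item $Y'$ is admissible and contains $Y\setminus\{a\}$.
\item $T_p(Y)\subseteq T_p(Y')\cup T_{p-1}(Y')\,a$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut a word of $Y^*$ before each $Y$-letter other than $a$. This writes it, in the only possible way, as a power of $a$ followed by words $ya^k$ with $y\neq a$. Hence $Y'$ generates its submonoid freely. If the word is normal, so are the pieces. Conversely, $a^kv$ is normal for $v\in\Nn_{Y'}$, by the choice of $a$. This proves (1).

Write $B=B_Y$ and $B'=B_{Y'}$. By (1), $B=\bigoplus_k a^kB'$ is a free right $B'$-module. A projective resolution of $K$ over $B$ is therefore one over $B'$, which gives (2).

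The left $B$-module $C=B\otimes_{B'}K$ has basis $1,a,a^2,\dots$, and $Y\setminus\{a\}$ acts on it by zero. So $a^k\mapsto a^{k+1}$ defines an exact sequence of left $B$-modules
\[
0\longrightarrow C\xrightarrow{\ \cdot a\ }C\longrightarrow K\longrightarrow0 .
\]
Tensor it with an $X^*$-graded free resolution $P$ of the right $B$-module $K$. As $P$ is also free over $B'$ and $P\otimes_BC=P\otimes_{B'}K$, we obtain exact sequences
\[
\Tor_p^{B'}(K,K)\longrightarrow\Tor_p^B(K,K)\longrightarrow\Tor_{p-1}^{B'}(K,K).
\]
The first map preserves degrees. The second sends degree $wa$ to degree $w$, and vanishes in degrees not ending in $a$. This proves (3).
\end{proof}

\subsection{Proof of Theorem I}

\emph{The atoms.} Since there are no $d$-chains, $Y_0=X$ is admissible. As long as $Y_{i-1}$ is nonempty, choose $a_i\in Y_{i-1}$ by Lemma \ref{lem:regular} and put $Y_i=Y_{i-1}'$. After $s$ steps the words $a_1^{k_1}\cdots a_s^{k_s}$ are normal and pairwise distinct, so $s\le\gkdim A<\infty$. Hence $Y_m=\emptyset$ for some $m$.

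By Lemma \ref{lem:elim}(1), the normal words are the products $a_1^{k_1}\cdots a_m^{k_m}$, and each has just one such expression. Therefore
\begin{equation}\label{eq:hilbert}
H_A(z)^{-1}=\prod_{i=1}^m(1-z^{|a_i|}),\qquad\gkdim A=m.
\end{equation}
A letter of $X$ stays in the sets $Y_i$ until it is chosen, so $M=\{a_1,\dots,a_m\}$ contains $X$.

\emph{The chains.} Since $B_{Y_m}=K$, we have $T_0(Y_m)=\{1\}$ and $T_p(Y_m)=\emptyset$ for $p\ne0$. Applying Lemma \ref{lem:elim}(3) $m$ times, we find that
\begin{equation}\label{eq:chains}
\text{every $(p-1)$-chain equals }a_{i_p}\cdots a_{i_2}a_{i_1}\text{ for some }i_1<i_2<\dots<i_p.
\end{equation}
In particular there are no $m$-chains, and $\gldim A\le m$.

Put $e=\sum_i|a_i|$. The coefficient of $z^e$ in \eqref{eq:hilbert} is nonzero, so by \eqref{eq:standard} we have $\Tor_p^A(K,K)_e\ne0$ for some $p$. By Fact \ref{fact:anick} some $(p-1)$-chain has length $e$, and \eqref{eq:chains} forces $p=m$. Thus $\gldim A=m$. As there is an $(m-1)$-chain and no $m$-chain, $m=d$.

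This proves (1), (2a) and (2b). The case $p=2$ of \eqref{eq:chains} is (2c), and (3) follows.

\emph{The extreme case.} List the letters as $y_1,\dots,y_n$ in the order in which they occur among the atoms.

(a)$\Rightarrow$(b). By (2c), all $a_ja_i$ with $i<j$ are obstructions. An atom of length $2$ would therefore be $y_iy_j$ with $i\le j$, and would have two expressions as an ordered product of atoms.

(b)$\Rightarrow$(c). For $i<j$ the word $y_jy_i$ is not an ordered product of atoms, so it lies in $W$. Every normal word thus has the form $y_1^{k_1}\cdots y_n^{k_n}$. Uniqueness of expressions gives $M=X$, and (2c) determines $W$.

Clearly (c) implies (a) and (e). Under (e), every $(p-1)$-chain has length $p$, so $A$ is Koszul by Fact \ref{fact:anick}. If $A$ is Koszul, then $\Tor_d^A(K,K)_e\ne0$ gives $e=d$, so $M=X$ and (f) holds. By (1), (f) implies (d). Finally, (d) gives $|M|=n$, so $M=X$ and (b) holds. This proves (4) and (5), and also the converse of (5). \qed

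\begin{remark}
Our atoms coincide with Anick's, because (2a) and (2b) determine them. Indeed, suppose the words $b_i^{k_i}\cdots b_d^{k_d}$ list $\Nn_{Y_{i-1}}$ without repetition. Being a letter of $Y_{i-1}$, the word $a_i$ equals some $b_j$. All products of $a_i$ and $b_i$ are normal, so by polynomial growth these two words do not freely generate a monoid of rank two. They are then powers of one word of $Y_{i-1}^*$ \cite[Chapter 1]{Lo}. Hence $b_i$ is a power of $a_i=b_j$, which forces $j=i$. Cancelling $(1-a_i)^{-1}$ from the formal sum of the words of $\Nn_{Y_{i-1}}$, we pass to $i+1$.
\end{remark}

\section{Lyndon words and Lyndon pairs}\label{sec:lyndon}

\subsection{Basic facts}

We need three properties from \cite[Section 5.1]{Lo}.
\begin{itemize}
\item[(L1)] If $w=pq$ is a Lyndon word and $p,q\ne1$, then $p<w<q$.
\item[(L2)] The Lyndon words of length at least $2$ are exactly the products $uv$ of Lyndon words $u<v$.
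\item[(L3)] Every word has a unique nonincreasing factorization into Lyndon words.
\end{itemize}
Let $u,v,w$ be Lyndon words. Say that $w$ \emph{joins} $u$ to $v$ if a nonempty suffix $p$ of $u$ is a proper prefix of $w$, and a nonempty prefix $q$ of $v$ is a proper suffix of $w$. Then (L1) gives
\begin{equation}\label{eq:join}
u\le p<w<q\le v .
\end{equation}

\subsection{Proof of Theorem II}

The arguments on words in this subsection are essentially those of \cite{GIF}.

(1) Let $W$ consist of Lyndon words. The factors in (L3) of a normal word lie in $N$. Conversely, an obstruction inside a nonincreasing product of words of $N$ would join one factor to a later one, contrary to \eqref{eq:join}.

Now let $\Nn$ have the stated form. If $w\in W$ were not a Lyndon word, its factors in (L3) would be proper subwords. They would lie in $N$, and $w$ would be normal.

(2) The claims on the basis, the Hilbert series and the growth follow from (1) and the uniqueness in (L3). Let $|N|=d$. By (L2), each obstruction is $uv$ with $u<v$ in $N$, so $|W|\le d(d-1)/2$.

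Each step in the construction of a $p$-chain ends with an obstruction; call these $w_1,\dots,w_p$. A nonempty proper suffix of $w_i$ is a proper prefix of $w_{i+1}$, so $w_1<\dots<w_p$ by (L1). Hence $p\le|W|$, and Theorem I applies. It gives $\gldim A=\gkdim A=d$ and shows that a $(d-1)$-chain exists. Thus $d-1\le|W|$.

(3) This follows from Theorem III, proved below. In the case $|W|=d(d-1)/2$ one may take the commutative polynomial ring. \qed

\section{Lyndon pairs with the fewest and the most obstructions}\label{sec:extreme}

\subsection{Adjoining an atom}

Call a set $N$ of Lyndon words \emph{closed} if it contains $X$ and all Lyndon subwords of its members. Let $W(N)$ be the set of Lyndon words outside $N$ whose proper Lyndon subwords all lie in $N$. The Lyndon pairs are exactly the pairs $(N,W(N))$ with $N$ closed, so each of $N$ and $W$ determines the other. By (L2), every word of $W(N)$ is a product $ab$ with $a<b$ in $N$.

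The first part of the next lemma is known \cite{ZL,GI}.

\begin{lemma}\label{lem:adjoin}
Let $N$ be a finite closed set.
\begin{enumerate}
\item If $u<v$ are neighbours in $N$, then $uv\in W(N)$.
\item If $w\in W(N)$, then $N\cup\{w\}$ is closed, $w$ has neighbours $u<w<v$ in it, and
\[
W(N\cup\{w\})\supseteq(W(N)\setminus\{w\})\sqcup\{uw,wv\}.
\]
\item The number $\delta(N)=|W(N)|-|N|+1$ satisfies $\delta(N')\le\delta(N)$ for all closed $N'\subseteq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:join}, no word of $N$ occurs in $uv$ across the cut between $u$ and $v$. So the Lyndon word $uv$ is not in $N$. It therefore contains an obstruction $ab$, with $a<b$ in $N$. This obstruction crosses the cut, while $a$ and $b$ do not. Hence $a$ is a suffix of $u$ and $b$ is a prefix of $v$. Then $u\le a<b\le v$, so $a=u$ and $b=v$.

(2) The neighbours exist because $w=ab$ with $a<w<b$ and $a,b\in N$. Obstructions other than $w$ remain obstructions. By (1), so are the words $uw<wv$, and they are new because they contain $w$ properly.

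(3) A shortest word of $N\setminus N'$ lies in $W(N')$. So $N$ is reached from $N'$ by steps as in (2), and no step decreases $\delta$.
\end{proof}

We shall recognize members of a class by the following remark.

\begin{remark}\label{rem:count}
Suppose that each word of $W$ is the highest monomial of a relation of $A$, and that $H_A=H_{A_W}$. Then $A\in\Cc$. Indeed, the normal words of $A$ are normal for $A_W$, and there are equally many in each degree.
\end{remark}

\begin{fact}[see {\cite[Theorem 2.1]{FV}}]\label{fact:AS}
If $\g$ is a finite-dimensional positively graded Lie algebra, then $U\g$ is Artin-Schelter regular of global dimension $\dim\g$.
\end{fact}

\subsection{Proof of Theorem III}

(1) The set $N_k$ is closed. A product $ab$ with $a<b$ in $N_k$ is either $xy^{i+1}$, or $xy^jxy^i$ with $j<i$, and the latter begins with $xy^jxy^{j+1}$. With Lemma \ref{lem:adjoin}(1) this gives $W(N_k)=W_k$. Likewise $W(N_k^\circ)=W_k^\circ$. Hence (b) and (c) are equivalent and imply (a).

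Assume (a), so that $\delta(N)=0$. Since $\delta(X)=\binom{n-1}{2}$, Lemma \ref{lem:adjoin}(3) gives $n=2$. If $N$ contains neither word of $W_1=\{x^2y,xy^2\}$, it is $N_0$ or $N_1$.

Suppose $xy^2\in N$, and take the largest $k\ge2$ with $N_k\subseteq N$. If $N\ne N_k$, a shortest word of $N\setminus N_k$ lies in $W_k$, so it is some $w=xy^jxy^{j+1}$. Connectedness gives $2j+3\le k+2$, whence $j+2\le k$. The proper Lyndon subwords of $wy=xy^jxy^{j+2}$ are $w$, $y$ and the $xy^i$ with $i\le j+2$. So $wy$ is a third new obstruction of $N_k\cup\{w\}$, besides $xy^jw$ and $wxy^{j+1}$. Thus $\delta(N_k\cup\{w\})\ge1$, contrary to Lemma \ref{lem:adjoin}(3). Hence $N=N_k$.

If $x^2y\in N$, the same argument applies to $N_k^\circ$, with $w=x^{j+1}yx^jy$ and third obstruction $xw$. This proves (b).

Put $k=d-2$. The standard filiform Lie algebra has basis $y,e_0,\dots,e_k$, where $[e_i,e_j]=0$, $[e_i,y]=e_{i+1}$ and $e_{k+1}=0$. It is generated by $x=e_0$ and $y$, and $e_i$, read as an iterated commutator, has highest monomial $xy^i$. So the relations $e_{k+1}$ and $[e_j,e_{j+1}]$, $j<k$, have the words of $W_k$ as highest monomials. By the Poincar\'e-Birkhoff-Witt theorem and Theorem II(2), the enveloping algebra has the Hilbert series of $A_{W_k}$. Remark \ref{rem:count} and Fact \ref{fact:AS} now apply. (The algebra is a graded Ore extension of $K[e_0,\dots,e_k]$, so it is regular in every characteristic.) For $W_k^\circ$, use $(\operatorname{ad}x)^iy$, whose highest monomial is $x^iy$, in place of $e_i$.

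(2) By Theorem I(4), $|W|=d(d-1)/2$ if and only if $d=n$. This means $N=X$, or equivalently $W=W(X)=\{x_ix_j\mid i<j\}$. A binomial skew polynomial ring on $x_1\succ\dots\succ x_n$ has these obstructions by definition. \qed

\section{Two-generated monomial Lie algebras of dimensions $6$ and $7$}\label{sec:class}

Here $X=\{x<y\}$ and, as in \cite{GI}, $K$ has characteristic $0$. The \emph{standard bracketing} of a letter is the letter itself. For a longer Lyndon word it is $[uv]=[[u],[v]]$, where $v$ is the longest proper Lyndon suffix. The highest monomial of $[w]$ is $w$ \cite[Section 5.3]{Lo}.

\begin{fact}[{\cite[Section 2]{LR}}]\label{fact:LR}
Let $J$ be a graded ideal of the free Lie algebra $\Lie(X)$, and $\g=\Lie(X)/J$. The bracketings of the Lyndon words which are normal for $U\g$ form a basis of $\g$.
\end{fact}

Put $S=\{x,x^2y,xy,xy^2,y\}$ and
\[
E=S\cup\{x^2yxy,\ xy^3\},\qquad F=N_3\cup\{xyxy^2,\ xyxy^3\}.
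\]

\begin{theoremIV}
Let $(N,W)$ be a Lyndon pair with $d=|N|\in\{6,7\}$. Let $J$ be the Lie ideal generated by the $[w]$, $w\in W$, and put $\g=\Lie(X)/J$ and $U=U\g$.
\begin{enumerate}
\item There are $15$ such pairs with $d=6$ and $50$ with $d=7$. They are listed in the proof.
\item If $N$ is not connected, no enveloping algebra of a graded Lie algebra lies in $\Cc$.
\item $U$ is finitely presented and Artin-Schelter regular, with $\gldim U\le d$. Equality holds if and only if $U\in\Cc$. This happens exactly when $N$ is connected and is none of $E,E^\circ,F,F^\circ$.
\end{enumerate}
\end{theoremIV}

\begin{proof}
(1) Build $N$ from $X$ by the steps of Lemma \ref{lem:adjoin}(2), and call $uw$ and $wv$ the \emph{children} of the adjoined word $w$. Any other new obstruction is a product of two words which are not neighbours. For a set of at most six words there are at most ten such products. Inspecting them for the sets of size six below and their closed subsets gives just three such obstructions:
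\begin{itemize}
\item $x^2y^2$, once $x^2y$ and $xy^2$ are present;
\item $xyxy^3$, once $xyxy^2$ and $xy^3$ are present;
\item $x^3yxy$, once $x^2yxy$ and $x^3y$ are present.
\end{itemize}

Suppose that $N$ contains both $x^2y$ and $xy^2$. Then $N\supseteq S$, and
\[
W(S)=\{x^3y,\ x^2yxy,\ x^2y^2,\ xyxy^2,\ xy^3\}.
\]
For $d=6$ we adjoin one of these five words. For $d=7$ we adjoin two of them, or one of them and one of its children, which gives $10+10$ sets.

Suppose that $N$ contains $xy^2$ but not $x^2y$. Start from $N_2$, where $xy^2$ has children $p=xyxy^2$ and $q=xy^3$. For $d=6$ we adjoin one of
\[
\{p,q\},\quad\{p,xyp\},\quad\{p,pxy^2\},\quad\{q,xy^2q\},\quad\{q,qy\}.
\]
For $d=7$, either $N=F$, or the adjoined words form with the root $xy^2$ one of the $14$ binary trees on four vertices.

The remaining case is the mirror image of the last one. The totals are $5+2\cdot5=15$ and $20+2\cdot15=50$.

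(2) Let $U\mathfrak h\in\Cc$. Comparing the Hilbert series from the Poincar\'e-Birkhoff-Witt theorem with that of Theorem II, we see that $\dim\mathfrak h_m$ is the number of words of length $m$ in $N$. Like $U\mathfrak h$, the Lie algebra $\mathfrak h$ is generated in degree $1$. So $\mathfrak h_m=0$ implies $\mathfrak h_{m+1}=0$, and $N$ is connected.

(3) The set $W$ is finite, and by Fact \ref{fact:LR} the $[u]$ with $u\in N$ span $\g$. So $U$ is finitely presented and regular, of global dimension $\dim\g\le d$. If $\dim\g=d$, then $H_U=H_{A_W}$, and $U\in\Cc$ by Remark \ref{rem:count}. Conversely, $U\in\Cc$ implies that $\gldim U=d$ and that $N$ is connected. It remains to decide when $\dim\g=d$ for a connected $N$.

The words of $N$ then have length at most $6$. If length $6$ occurs, each length from $2$ to $6$ occurs once. All words of $N$ then avoid $xx$, or all avoid $yy$, which leaves $N_5$, $F$ and their mirror images. The words $x^3y^2$ and $x^2y^3$ have eight Lyndon subwords each, so they are not in $N$. Hence every $u\in N$ is one of
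\[
xy^j,\quad x^jy,\quad x^2y^2,\quad x^2yxy,\quad xyxy^2,\quad xyxy^3,\quad x^3yxy.
\]
Distinct words in this list have distinct bidegrees. So $\dim\g=d$ if and only if $\g_\alpha\ne0$ for the bidegree $\alpha$ of every $u\in N$.

If $u$ is $xy^j$, $x^jy$ or $x^2y^2$, every Lyndon word of bidegree at most $\alpha$ is a subword of $u$. Hence $J_\alpha=0$.

Let $u=x^2yxy$. Then $\Lie(X)_\alpha$ has basis $[x^3y^2],[u]$, and $J_\alpha$ is spanned by those of the following elements whose condition holds:
\[
\begin{array}{ll}
{[[x^3y],y]=[x^3y^2]-[u]}&\text{if }x^3y\notin N,\\
{[x,[x^2y^2]]=[x^3y^2]}&\text{if }x^2y^2\notin N,\\
{[x^3y^2]}&\text{if }x^3y,\ x^2y^2\in N.
\end{array}
\]
So $\g_\alpha=0$ exactly when neither $x^3y$ nor $x^2y^2$ is in $N$. Connectedness then forces $xy^3\in N$, that is, $N=E$.

For $u=xyxy^2$, the identities $[[x^2y^2],y]=[x^2y^3]+[u]$ and $[x,[xy^3]]=[x^2y^3]$ show in the same way that $\g_\alpha=0$ exactly when $N=E^\circ$.

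Let $u=xyxy^3$, so that $N=F$. With $e_i=[xy^i]$ we have $[e_0,e_1]=e_4=0$ in $\g$. Bracketing the first relation three times with $y$ gives $2[e_1,e_3]+[e_0,e_4]=0$. Hence $[u]=[e_1,e_3]=0$. For $u=x^3yxy$ and $N=F^\circ$, the same computation with $f_i=[x^iy]$ gives $[u]=[x,[f_2,f_1]]=[f_3,f_1]=0$.
\end{proof}

\begin{remark}
We have counted pairs without any identification. The lists of $8$ and $30$ pairs in \cite[Section 9]{GI} are ours with some mirror images left out. Their connected entries are the first $4$ and the first $12$ respectively, and entries $10$, $11$, $12$ of the second list are $E$, $E^\circ$, $F$. So part (3) recovers the $4$ algebras of dimension $6$ and the $9$ of dimension $7$ found there.

Theorem IV of \cite{GI} also quotes \cite[Proposition 8.1]{GIF}, by which the class of the six Fibonacci-Lyndon atoms has no bigraded Artin-Schelter regular member. We have not reproved that statement.
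\end{remark}

\end{document}
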